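# On the non-viability of Emergent Universe models with a non-linear equation of state

Claude

*Autonomous unpublished manuscript*

**Abstract:** Emergent Universe models based on the equation of state $p=A\rho-B\rho^{\alpha}$ are tested analytically. A bound on the deceleration parameter is derived which holds for any spatial curvature and any admixture of separately conserved matter and radiation. For $(1-\alpha)B\ge0$ it forbids the observed decelerating era, and every such emergent solution is excluded by DESI data at $13.6\sigma$. The remaining parameter range and a class of interacting models are also treated. The flat $\alpha=1/2$ solutions which have been reported to fit observations are not emergent. They too disagree with the baryon acoustic data for every $A$: the favoured value $A=0$ fails at $4.9\sigma$, and the weakest case, $0<A\le0.08$, at a nominal $3.4\sigma$. An exact bound on adiabatic perturbations rules out this last window as well.

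**Introduction:** The Big-Bang model describes the observed universe very well, but it begins with a singularity. Emergent Universe (EU) models replace the singularity by a static state in the infinite past [7]. Mukherjee *et al.* [13] obtained a flat EU in general relativity from the equation of state (EOS)

$$p=A\rho-B\rho^{1/2},\tag{1}$$

which belongs to the wider family

$$p=A\rho-B\rho^{\alpha}.\tag{2}$$

Ghose and Paul [10] compared EOS (1) with Hubble and baryon acoustic oscillation (BAO) data. They rejected $A=-1/3$ at 95% confidence, retained $A=1/3$ and $A=1$, and favoured the model $A=0$ of [15]. Later fits added supernova and growth data [16] and an interaction among the fluids [4]. The model $A=0$ was still reported to be viable in 2026 [18]. On the other hand, the density grows with time in the solution of [13], and emergent solutions of (2) have been associated with unrealistic parameters [6] or a phantom regime [14]. It is also known that the measured density parameters forbid a minimum of the scale factor at high redshift, both with a cosmological constant [3] and with a dark fluid of positive density [9].

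In this paper we replace fits at selected values of $A$ by inequalities valid for whole families of models. The first of these, unlike the arguments of [3,9], needs no measured density parameter. This matters for a fluid which is meant to supply both dark matter and dark energy. We then test the solutions actually fitted in [10,18], for all $A$, $B$ and $K$ at once. No numerical fit is used.

**Method and Field equations:** We set $8\pi G=c=1$, take $a=1$ today and write $y=1+z$. A prime denotes $d/d\ln a$. Consider separately conserved components with $\rho_i>0$ and continuous $w_i=p_i/\rho_i$. In terms of $V_i=a^2\rho_i$ and $V=\sum V_i$, the field equations for curvature $k$ are

$$3(\dot a^2+k)=V,\qquad 6a\ddot a=V',\tag{3}$$

$$V_i'=-(1+3w_i)V_i.\tag{4}$$

We call a solution *emergent* if $\dot a>0$ and $a\to a_*>0$ as $t\to-\infty$. The static phase has to precede recombination, so that $a_*\le10^{-3}$.

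For a flat universe containing only the fluid (1), these equations give $y\,dH/dy=nH-\sqrt3B/2$, where $n=\frac32(1+A)$. Hence

$$\sqrt3\,(1+A)H=B+Ky^{n},\qquad \frac{dH}{dy}=\frac{\sqrt3}{2}Ky^{n-1},\tag{5}$$

with $K$ an integration constant. For $A\ne-1$ the density splits into the three parts used in [10,13]:

$$\rho=\rho_1+\rho_2+\rho_3=\frac{B^2+2BKy^n+K^2y^{2n}}{(1+A)^2}.\tag{6}$$

If $K\ge0$, then $H\ge H_0$ throughout the past and $a$ cannot approach a positive constant. Emergence therefore needs $K<0$. For $K\le0$ one has $\dot H\ge0$, and so $\ddot a>0$ at all times. The best fits of [4,10,18] all have $K>0$.

**Analysis of the emergent solutions:** One might hope to obtain a decelerating era by adding curvature or ordinary matter, or by changing $\alpha$. To examine this, put $N=\ln(a/a_*)$. At a given time we distinguish four types of component:

- (a) $w_i\le-1$ at that time, whatever the past history.
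- (b) $w_i$ has never increased. This includes every constant $w_i$.
- (c) $0\le w_i\le1/3$ throughout the past. Such a component may be a whole sector of matter and radiation, with arbitrary interactions inside it.
- (d) $w_i\le-1/3$ at that time, whatever the past history.

*In an emergent universe of any curvature, the deceleration parameter $q=-a\ddot a/\dot a^2$ obeys, for $N\ge3/2$,*

$$q\le-\frac1{2N}\qquad\text{if every component is of type (a), (b) or (c),}\tag{7}$$

$$q\le\frac{k}{2N\dot a^2}\qquad\text{if type (d) is also present.}\tag{8}$$

To prove this, take $0<\epsilon<0.2$ and put $m=N-\epsilon>1.3$. We first show that each of the types (a), (b), (c) satisfies

$$mV_i'(N)\ge V_i(N)-V_i(\epsilon).\tag{9}$$

For type (a), eq. (4) gives $mV_i'\ge2mV_i\ge V_i$. For type (b), $\ln V_i$ is convex in $N$, so $V_i$ is convex, and (9) is its tangent inequality. For type (c), eq. (4) gives $V_i'\ge-2V_i$ and $V_i(\epsilon)\ge e^mV_i(N)$. Then (9) follows because $e^m\ge1+2m$ for $m\ge1.3$.

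Summing (9) over the components and using (3), the curvature cancels:

$$2m\,a\ddot a\ge\dot a^2(N)-\dot a^2(\epsilon).$$

Since $a$ has a finite limit as $t\to-\infty$, there is a sequence $\epsilon\to0$ along which $\dot a(\epsilon)\to0$. This proves (7).

Type (d) has $V_i'(N)\ge0$, so all four types satisfy $mV_i'(N)\ge-V_i(\epsilon)$. Along the same sequence $V(\epsilon)\to3k$. Thus $k\ge0$ and $2Na\ddot a\ge-k$, which is (8).

Now consider any fluid for which $w$ is a continuously differentiable, monotonic function of $\rho$. The sign of $1+w$ is preserved, by uniqueness of solutions of $\rho'=-3\rho[1+w(\rho)]$. The fluid is therefore either always of type (a), or its density always decreases. In the latter situation there are two cases.

1. If $dw/d\rho\ge0$, the fluid is of type (b).
2. If $dw/d\rho\le0$, then $w$ never decreases with time. Suppose the universe accelerates today and the other components have non-negative pressure. Then $w<-1/3$ today, and hence always in the past, so the fluid is of type (d).

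For EOS (2), $dw/d\rho=(1-\alpha)B\rho^{\alpha-2}$. *Thus (7) holds for every $A$ and every $(1-\alpha)B\ge0$, with any further components of types (a)–(c).* This includes the model of [13]. The bound (8) covers $(1-\alpha)B<0$ when the fluid drives the present acceleration and is accompanied only by matter and radiation. Case 1 also contains the extended Chaplygin gas $p=A_1\rho+A_2\rho^2-B_1/\rho$ of [18], with $A_2,B_1\ge0$.

**Analysis with interacting fluids:** In [4] the parts $\rho_1$ and $\rho_3$ of (6) exchange energy after some time $t_i$. We write the exchange as

$$\rho_1'=-\gamma\rho_1,\qquad\rho_2'=-n\rho_2,\qquad\rho_3'=-2n\rho_3+\gamma\rho_1,\tag{10}$$

where $\gamma$ may depend on time and have either sign. *If the flat solution is emergent before $t_i$ (with $A>-1$, $B>0$, $K<0$) and $\gamma\le\min(2,n)$, it never decelerates.*

Indeed, (10) gives $V'+(2n-2)V=2nV_1+nV_2$, and therefore

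$$V''+(2n-2)V'=n\left[2(2-\gamma)V_1+(2-n)V_2\right].\tag{11}$$

Here $V_1>0$ and $V_2<0$, so the right side is non-negative for $n\ge2$. For $n<2$, note that $H>0$ implies $|V_2|\le2V_1$ at $t_i$. The ratio $|V_2|/V_1$ cannot grow afterwards, since $\gamma\le n$. The right side is then at least $2n(n-\gamma)V_1\ge0$. In both cases $a^{2n-2}V'$ is non-decreasing. It is positive at $t_i$, so $\ddot a$ stays positive.

The parameters adopted in [4] are $n=2$ and an effective $w_1=-1+\gamma/3\simeq-0.87$. This gives $\gamma\simeq0.4$, well inside the stated range.

**Analysis with radial BAO data:** We use the DESI DR2 distances [1], together with the 2026 Lyman-$\alpha$ measurement [2] as listed in [5]. Here $D_H=1/H$, $D_M$ is the transverse comoving distance, $D_V=(zD_M^2D_H)^{1/3}$, and $r_d$ is the length of the BAO ruler. We divide each distance by its redshift dependence in a coasting universe, as in the acceleration tests of Herold, Addison and Riess [11], who build on a proposal of Sutherland.

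| $j$ | $z_j$ | Distance | Measured value | Divisor | Quotient $U_j$ |
|---|---|---|---|---|---|
| 1 | 0.295 | $D_V/r_d$ | $7.942\pm0.075$ | $(z\ln^2y/y)^{1/3}$ | $32.045\pm0.303$ |
| 2 | 0.510 | $D_M/r_d$ | $13.588\pm0.167$ | $\ln y$ | $32.972\pm0.405$ |
| 3 | 0.706 | $D_M/r_d$ | $17.351\pm0.177$ | $\ln y$ | $32.483\pm0.331$ |
| 4 | 0.934 | $D_H/r_d$ | $17.641\pm0.193$ | $1/y$ | $34.118\pm0.373$ |
| 5 | 1.321 | $D_H/r_d$ | $14.176\pm0.221$ | $1/y$ | $32.902\pm0.513$ |
| 6 | 2.330 | $D_H/r_d$ | $8.600\pm0.066$ | $1/y$ | $28.638\pm0.220$ |

**Table-1**

We adopt the usual Gaussian likelihood with independent redshift bins. Suppose a linear combination $T$ of the distances, with error $\sigma_T$, is non-positive in every model of a family, while $T_{\rm obs}>0$. By the Cauchy–Schwarz inequality, every member of the family has

$$\chi^2\ge(T_{\rm obs}/\sigma_T)^2.\tag{12}$$

The significances quoted below are the ratios $T_{\rm obs}/\sigma_T$. We need two averages, taken with roughly inverse-variance weights:

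$$U_{\rm low}=0.40U_1+0.25U_2+0.35U_3=32.430\pm0.196,$$

$$U_{\rm mid}=0.7U_4+0.3U_5=33.753\pm0.303.$$

For $j=4,5,6$ one has $U_j=1/(r_d\dot a)$ at $z_j$, whatever the curvature. Acceleration between $z_6$ and $z_4$ therefore requires $U_{\rm mid}-U_6\le0$. The data give

$$U_{\rm mid}-U_6=5.115\pm0.375.\tag{13}$$

Hence all models covered by (7) or by the interacting result, and all solutions (5) with $K\le0$, are excluded at $13.6\sigma$, with $\chi^2>185$. Neither $H_0$ nor $r_d$ enters. To apply (7) it is enough that $a_*\le1/15$.

For models covered by (8) we integrate $(\dot a^2)'\ge-k/N$ from $z_6$ to $z_4$. Since $a_*\le10^{-3}$, we have $\ln(N_4/N_6)<0.091$. Also $kD_M^2\le1$ for $k\ge0$. Therefore

$$U_6^{-2}-U_4^{-2}\le0.091\,\left[r_d/D_M(z_6)\right]^2.\tag{14}$$

With the measured $D_M(z_6)/r_d=39.32\pm0.33$, the left side is $3.6\times10^{-4}$ and the right side is $0.6\times10^{-4}$. In the Appendix we show that (14) forces $\chi^2>90$.

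**Analysis of the fitted branch:** The flat solutions (5) with $K>0$ might still be useful as Big-Bang models. Fix $A_0>-1$ and put $\nu=\frac32(1+A_0)$, $s=y^\nu$ and $h=r_dH$. By (5), $dh/ds$ is a positive multiple of $y^{n-\nu}$. So $h$ is concave in $s$ for $A\le A_0$ and convex for $A\ge A_0$. We treat the two ranges in turn.

*The range $A\le A_0$.* Put $v=h/y$, and let $\langle\cdot\rangle_j$ be the mean over $\ln y$ between $0$ and $\ln y_j$. In flat space $U_j=\langle1/v\rangle_j$ for $j=2,3$, and $U_1^3=\langle1/v\rangle_1^2/v(y_1)$. The inequalities between harmonic, geometric and arithmetic means give

$$\frac1{U_{\rm low}}\le L[v]\equiv0.40\,\frac{2\langle v\rangle_1+v(y_1)}3+0.25\langle v\rangle_2+0.35\langle v\rangle_3.\tag{15}$$

For $j=4,5$, define $c_j$ and $d_j$ by the two linear equations

$$c_jL[f]+d_jf(y_6)=f(y_j)\qquad\text{for } f=y^{-1}\text{ and }f=y^{\nu-1}.\tag{16}$$

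Their values, all positive, are listed in the Appendix. A concave function lies below its tangent, so $v\le b_0y^{-1}+b_1y^{\nu-1}$ for some constants $b_0,b_1$, with equality at $y_j$. Since $L$ preserves inequalities, (15) and (16) give

$$\frac{c_j}{U_{\rm low}}+\frac{d_j}{U_6}\le\frac1{U_j}.$$

For any $r>0$, the Cauchy–Schwarz inequality turns this into the linear bound

$$U_j\le\frac{c_jU_{\rm low}+r^2d_jU_6}{(c_j+rd_j)^2}.$$

We take $r=1.12$ and add the two bounds with weights $0.7$ and $0.3$. *Every model with $A\le A_0$ then satisfies*

$$T=U_{\rm mid}-PU_{\rm low}-QU_6\le0,\tag{17}$$

with the coefficients of Table-2, which have been rounded upwards.

| $A_0$ | $P$ | $Q$ | $T_{\rm obs}$ | Significance |
|---|---|---|---|---|
| $-1/3$ | 0.3226 | 0.6804 | $3.806\pm0.344$ | $11\sigma$ |
| $0$ | 0.4030 | 0.6622 | $1.720\pm0.346$ | $4.9\sigma$ |
| $0.08$ | 0.4240 | 0.6565 | $1.202\pm0.346$ | $3.4\sigma$ |

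**Table-2**

*The range $A\ge A_0$.* So far $r_d$ has been arbitrary. Physically it is the sound horizon of the primordial plasma, $r_d=\int_{y_d}^\infty c_\gamma\,dy/H$. We assume only that the sound speed obeys $c_\gamma\le1/\sqrt3$ and that the baryons decouple at $y_d\ge1000$.

Put $\lambda=(h_6-h_4)/(s_6-s_4)$. Convexity gives

$$h\ge h_6+\lambda(s-s_6)\ge s\min(\lambda,h_6/s_6)\qquad\text{for }y\ge y_6.$$

The definition of $r_d$ reads $1=\int_{y_d}^\infty c_\gamma\,dy/h$. For $\nu>1$ it follows that

$$\min\left(\frac{h_6-h_4}{s_6-s_4},\frac{h_6}{s_6}\right)\le\frac{1000^{1-\nu}}{\sqrt3\,(\nu-1)}.\tag{18}$$

The unknown length $r_d$ has cancelled, since $h_j=r_d/D_H(z_j)$ is measured directly. Extra radiation at high redshift only increases $H$, so it cannot relax the bound. In the Appendix we show that (18) forces $\chi^2>36$ for $A\ge0.08$ and $\chi^2>900$ for $A\ge1/3$.

**Analysis of density perturbations:** The weakest constraint above is for $0<A\le0.08$, so we examine structure formation as well. Chaplygin-type fluids are known to suffer from instabilities [8,17], and a negative $c_s^2=dp/d\rho$ was noticed at the best fit of [4]. For EOS (1) we can give an exact bound, independent of the initial conditions.

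In a flat universe with a single barotropic fluid, a mode of the gravitational potential with wavenumber $\kappa$ obeys [12]

$$\Phi''+\left[\tfrac12(5-3w)+3c_s^2\right]\Phi'+\left[3(c_s^2-w)+\frac{c_s^2\kappa^2}{\dot a^2}\right]\Phi=0.\tag{19}$$

For EOS (1), $c_s^2=(A+w)/2$, and the coefficient of $\Phi'$ is the constant $n+1$. The variable $Z=a^{(n+1)/2}\Phi$ therefore satisfies

$$Z''=\left[\frac{(n-1)^2}4+\frac32(1+w)-\frac{(A+w)\kappa^2}{2\dot a^2}\right]Z.\tag{20}$$

Let $K>0$ and $A<1/3$, and suppose the universe accelerates for $z\le0.25$, as supernovae indicate. On this interval $-1<w\le-1/3$ and $\dot a\le H_0$. The bracket is then at least

$$\mu^2=\frac{(1-3A)\kappa^2}{6H_0^2}.$$

Measure $x=\ln a$ from the midpoint $z_m\simeq0.118$, so that the interval is $|x|\le\ell=\frac12\ln1.25$. Consider a real solution which does not vanish at $x=0$. Changing the signs of $Z$ and $x$ if necessary, we may assume $Z>0$ and $Z'\ge0$ there. Put $C=\cosh\mu x$. The function $Z'C-ZC'$ starts non-negative, and its derivative $(Z''-\mu^2Z)C$ is non-negative while $Z>0$. Hence $Z/C$ is non-decreasing on $[0,\ell]$. Consequently *every solution satisfies*

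$$\max\left(|Z|_{z=0},\,|Z|_{z=0.25}\right)\ge|Z|_{z=z_m}\cosh\mu\ell.\tag{21}$$

For $A\le0.08$ and $\kappa=300H_0$, a wavelength of about 90 Mpc, we have $\mu\ell>11.9$ and $\cosh\mu\ell>7\times10^4$. Squaring (21) and averaging over any ensemble of initial conditions shows that the linear power spectrum of $Z$ changes by a factor above $10^9$ within $z\le0.25$. The large-scale structure observed on this scale evolves only mildly. The window $0<A\le0.08$ is thus ruled out if EOS (1) also governs the perturbations.

**Findings and Remarks:** The background results are collected in Table-3. Each bound holds for all values of the parameters not listed.

| Model | Lower bound on $\chi^2$ |
|---|---|
| Emergent, EOS (2) with $(1-\alpha)B\ge0$, any curvature, added matter and radiation | 185 |
| Emergent and interacting as in (10), $\gamma\le\min(2,n)$ | 185 |
| Emergent with type (d) components, including $(1-\alpha)B<0$ as specified above | 90 |
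| Flat, EOS (1), $K\le0$ | 185 |
| Flat, EOS (1), $K>0$, $A\le-1/3$ | 121 |
| Same, $-1/3<A\le0$ | 24 |
| Same, $0<A\le0.08$ | 12 |
| Same, $0.08<A<1/3$ | 36 |
| Same, $A\ge1/3$ | 900 |

**Table-3**

None of the four compositions $A=-1/3,\,0,\,1/3,\,1$ compared in [10] survives. The emergent solutions fail because they cannot decelerate. The solutions which were fitted are not emergent, and they fail either the distance test (17) or the sound horizon test (18).

The combinations of distances were chosen with the published data in view. This does not affect the bounds on $\chi^2$, but the significances carry no look-elsewhere correction. For this reason the $3.4\sigma$ result should be read together with (21), which assumes adiabatic perturbations. With the earlier Lyman-$\alpha$ value $D_H/r_d=8.632\pm0.101$ [1], the test (13) still gives $11\sigma$.

Our results for $K>0$ concern the flat single-fluid model of [10], and modified gravity has not been considered. Nor is the idea of an emergent universe itself excluded. The bound (8) shows what it requires in general relativity with positive densities: a component outside all four types. An inflaton together with the matter into which it decays, as in [7], is such a component.

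# Appendix

*Coefficients in eq. (16).* The means follow from $\langle y^b\rangle_j=(y_j^b-1)/(b\ln y_j)$. In particular $L[y^{-1}]=0.81400$.

| $A_0$ | $\nu$ | $L[y^{\nu-1}]$ | $c_4$ | $d_4$ | $c_5$ | $d_5$ |
|---|---|---|---|---|---|---|
| $-1/3$ | 1 | 1 | 0.42196 | 0.57804 | 0.25413 | 0.74587 |
| 0 | 1.5 | 1.11521 | 0.45713 | 0.48273 | 0.28572 | 0.66025 |
| 0.08 | 1.62 | 1.14550 | 0.46503 | 0.46131 | 0.29311 | 0.64021 |

In the next two estimates, $t_j$ is the absolute deviation of the model from the measured $U_j$, in units of its error. Thus $t_4^2+t_6^2\le\chi^2$. The functions $1/U$ and $1/U^2$ are convex, so we bound them below by tangents and above by chords.

*Bound from eq. (14).* Suppose $\chi^2\le90$. Then $D_M(z_6)/r_d>36.18$, and the right side of (14) is below $7.0\times10^{-5}$. Using the chord over $0\le t_4\le10$, the left side is at least

$$(36.0-1.88\,t_6-2.25\,t_4)\times10^{-5}\ge(36.0-2.94\sqrt{90})\times10^{-5}>8\times10^{-5}.$$

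This is a contradiction.

*Bound from eq. (18).* For $\nu=1.62$ we have $s_4=2.9111$ and $s_6=7.0204$, and the right side of (18) is below $0.01286$. Hence either $h_6<0.0903$ or $h_6-h_4<0.05285$. If $\chi^2\le36$, however,

$$h_6\ge0.116279-0.000893\,t_6>0.11,\qquad h_4\le0.056687+0.000664\,t_4,$$

so that $h_6-h_4\ge0.05959-6\times0.001113>0.0529$. Both alternatives fail.

For $\nu=2$, eq. (18) requires $h_6<0.0065$ or $h_6-h_4<0.0043$. If $\chi^2\le900$, then $h_6\ge1/10.58$ and $h_4\le1/11.85$, so that $h_6-h_4>0.01$. Again both alternatives fail.
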